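# The exact rate of convergence in the Central Limit Theorem for random walks on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an elliptic random walk in a fixed environment on a strip, we determine the rate of convergence in the Central Limit Theorem up to constant factors. It is the rate at which the cumulative invariant measure and the harmonic coordinate become linear. We assume neither stationarity, nor reversibility, nor a bounded potential. The bound $N^{-1/8+\epsilon}$ of Dolgopyat and Goldsheid becomes $N^{-1/2}$ for Diophantine quasiperiodic environments and $N^{-1/4}\sqrt{\ln\ln N}$ for independent ones, and both rates are optimal. We also give error terms in the Local Limit Theorem and in the mixing of the environment viewed by the particle.

## 1. Introduction

Random walks on a strip were introduced by Bolthausen and Goldsheid [BG1]. They include the walks on $\mathbb Z$ with bounded jumps and are usually not reversible. A recurrent walk in an independent environment either shows Sinai's behaviour or has a bounded potential [BG2]. In the second case it obeys the Central Limit Theorem (CLT) [DG1].

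Dolgopyat and Goldsheid [DG2] made the CLT effective for a fixed environment with bounded potential. If certain averages over windows of length $L$ converge at the rate $L^{-\beta}$, their error after $N$ steps is $O(N^{-\min(1/8,\beta/2)+\epsilon})$. They also proved, without rates, a Local Limit Theorem and mixing of the environment viewed by the particle. We know of no better bounds for this model.

This paper finds the true rate. Let $\mathcal K_N$ be the Kolmogorov distance to the normal law, maximised over starting points within distance $\sqrt N$ of the origin. Let $\mathcal D(L)$, defined in (2.12), measure how far the cumulative invariant measure and the harmonic coordinate are from linear functions on $[-L,L]$. The main result, Theorem 5.1, gives for every elliptic environment
$$\sup_{N\ge L^2}\mathcal K_N\asymp\min\Big(1,\ \sup_{K\ge L}\mathcal D(K)\Big).$$
Together with it we obtain:

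- the exponent $\beta/2$ for all $0<\beta\le1$, with no loss, under a necessary and sufficient condition;
- a necessary and sufficient condition for the same rate from a single starting point, when the potential is bounded;
- optimal rates for the three classes of environments treated in [DG2];
- a Local Limit Theorem and mixing, with error terms and with no assumption on mesoscopic windows.

The method is to replace the martingale CLT by a study of the resolvent. A Wronskian reduces the equation for the Green function to two scalar recurrences. They imitate the equation of a diffusion with given scale function and speed measure, a point of view going back to Stone [Sto]. For the lower bound we recover the coefficients of these recurrences from two time averages of the law of the walk.

Several tools are adapted from elsewhere. The sector condition is familiar for centered chains [Ma], the exponential weights are those of Combes and Thomas [CT], and Lemma 2.2 uses Stampacchia's truncation [Sta]. The passage to discrete time follows an idea of Dungey [Du]. We prove the versions that we need.

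Section 2 sets up the model, and Section 3 states the results for concrete environments. Section 4 treats the Green function. Section 5 proves the main theorem, Section 6 deals with a single starting point, and Section 7 gives the local results.

## 2. The model and preparatory results

### 2.1. Conventions and notation

Let $\mathbb S=\mathbb Z\times\{1,\dots,m\}$. Write $x(z)$ for the first coordinate of $z\in\mathbb S$, and $\mathbb L_n=\{z:x(z)=n\}$. The restriction of a function $f$ to $\mathbb L_n$ is a vector $f_n$, and
$$\operatorname{osc}_nf=\max\{|f(z)-f(z')|:z,z'\in\mathbb L_n\cup\mathbb L_{n+1}\}.$$
We denote by $\Phi$ the standard normal distribution function and by $\varphi_v$ the centered normal density of variance $v$. A number $D>0$ is fixed throughout.

Positive constants $C,c$ may change from line to line. They depend only on $m$, $D$, the constants in (2.1) and (2.7), and those in the hypotheses at hand. In statements about the examples they may depend on the environment.

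### 2.2. The model

The walk $\xi_t$ is a Markov chain on $\mathbb S$ with kernel $\mathfrak P$. It jumps from $\mathbb L_n$ to $\mathbb L_{n+1},\mathbb L_n,\mathbb L_{n-1}$ according to matrices $P_n,R_n,Q_n$. Put $X_t=x(\xi_t)$ and $\mathcal L=\mathfrak P-I$. Our only standing assumption is ellipticity: there are $k_0$ and $\epsilon_0>0$ such that
$$\max_{1\le t\le k_0}\mathfrak P^t(z,z')\ge\epsilon_0\quad\text{whenever }|x(z)-x(z')|\le1.\tag{2.1}$$

In [DG2] it is assumed that $\|R_n^k\|\le1-\bar\epsilon$ for some fixed $k$, and that all entries of $(I-R_n)^{-1}P_n$ and $(I-R_n)^{-1}Q_n$ are at least $\bar\epsilon$. This implies (2.1). For adjacent layers, truncate the series for $(I-R_n)^{-1}$. For two sites of one layer, pass through an adjacent layer.

The errors in the CLT are
$$\varepsilon_N(z)=\sup_y\Big|\mathbb P_z\Big(\frac{X_N-x(z)}{\sqrt{DN}}\le y\Big)-\Phi(y)\Big|,\qquad\mathcal K_N=\max_{|x(z)|\le\sqrt N}\varepsilon_N(z).$$
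Since $X_N$ is an integer, we always have $\varepsilon_N(z)\ge cN^{-1/2}$.

### 2.3. The invariant measure and the flux

**Lemma 2.1.** *There is a positive function $\rho$ on $\mathbb S$ such that*
$$\rho\mathfrak P=\rho,\qquad\rho_nP_n\mathbf 1=\rho_{n+1}Q_{n+1}\mathbf 1\quad\text{for all }n.\tag{2.2}$$

*Proof.* Restrict the walk to $|x|\le M$, replacing each jump out of this set by a jump to a uniformly chosen site of the current layer. This finite chain is irreducible, and its stationary measure satisfies (2.2) away from the boundary. By (2.1), away from the boundary it also satisfies $\rho(z')\ge\epsilon_0\rho(z)$ for $|x(z)-x(z')|\le1$. Normalise by $\rho(0,1)=1$ and let $M\to\infty$ along a subsequence. ∎

Fix such a $\rho$ and put $r_n=\rho_n\mathbf 1$. Then $\rho(z)\asymp r_n$ for $|x(z)-n|\le1$. The norms $\|\cdot\|_p$ and the inner product refer to $L^p(\rho)$. The reversed walk $\mathfrak P^*(z,z')=\rho(z')\mathfrak P(z',z)/\rho(z)$ also satisfies (2.1) and (2.2), so our lemmas apply to it. Its objects carry a star.

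Define the Wronskian
$$W_n(g,f)=\sum_{z\in\mathbb L_n,\ z'\in\mathbb L_{n+1}}\big[\rho(z)\mathfrak P(z,z')g(z)f(z')-\rho(z')\mathfrak P(z',z)g(z')f(z)\big].$$
Green's formula reads
$$W_n(g,f)-W_{n-1}(g,f)=\sum_{z\in\mathbb L_n}\rho(z)\,(g\mathcal Lf-f\mathcal L^*g)(z).\tag{2.3}$$
To check it, expand the right side and note that the transitions inside $\mathbb L_n$ cancel. The *flux* of $f$ is $J_n(f)=W_n(1,f)$, and then $J_n^*(g)=-W_n(g,1)$. Since $W_n(1,1)=0$ by (2.2),
$$J_n(f)-J_{n-1}(f)=\rho_n(\mathcal Lf)_n,\qquad|J_n(f)|\le Cr_n\operatorname{osc}_nf.\tag{2.4}$$

Let $\Gamma f(z)=\sum_{z'}\mathfrak P(z,z')|f(z')-f(z)|^2$. By (2.1), two sites of $\mathbb L_n\cup\mathbb L_{n+1}$ are joined by a path of at most $k_0$ steps, each of probability at least $c$. Hence
$$r_n(\operatorname{osc}_nf)^2\le C\sum_{|x(z)-n|\le k_0+1}\rho(z)\Gamma f(z).\tag{2.5}$$
For $f\in L^2(\rho)$ it follows that
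$$\mathcal E(f):=\sum_nr_n(\operatorname{osc}_nf)^2\asymp\sum_z\rho(z)\Gamma f(z)=-2\operatorname{Re}\langle\mathcal Lf,f\rangle.\tag{2.6}$$

**Lemma 2.2.** *Suppose that $f\in L^1(\rho)$, or that $f$ is constant near each end of the strip. Then $r_n\operatorname{osc}_nf\le C\|\mathcal Lf\|_1$ for all $n$.*

*Proof.* We may take $f$ real. Let $\alpha$ be its minimum on $\mathbb L_n\cup\mathbb L_{n+1}$, and let $\ell=\operatorname{osc}_nf$. Define $H$ by $H(0)=0$ and $H'(v)=\min((v-\alpha)^+,\ell)$. Since $H'$ is nondecreasing and 1-Lipschitz,
$$H(v')-H(v)-H'(v)(v'-v)\ge\tfrac12(H'(v')-H'(v))^2.$$
Thus $\mathcal L(H(f))-H'(f)\mathcal Lf\ge\frac12\Gamma(H'(f))$. Sum this against $\rho$. The first term gives zero, by invariance of $\rho$ in the first case and by (2.4) in the second. Now (2.5) yields $cr_n\ell^2\le\ell\|\mathcal Lf\|_1$. ∎

### 2.4. The harmonic coordinate

**Lemma 2.3.** *There is a real function $\mathfrak m$ such that, for all $n$,*
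$$\mathcal L\mathfrak m=0,\qquad J_n(\mathfrak m)=\tfrac12,\qquad r_n\operatorname{osc}_n\mathfrak m\le C.\tag{2.7}$$

*Proof.* Let $h(z)$ be the probability of reaching $\{x\ge M\}$ before $\{x\le-M\}$. Then $\mathcal Lh$ is nonnegative on $\mathbb L_{-M}$, nonpositive on $\mathbb L_M$, and zero elsewhere. By (2.4), $J_n(h)=\frac12\|\mathcal Lh\|_1$ for $-M\le n<M$. Lemma 2.2 shows that this number is positive and that $(h-h(0,1))/\|\mathcal Lh\|_1$ satisfies (2.7) for $|n|<M$. Take a subsequential limit. ∎

Any pair $(\rho,\mathfrak m)$ satisfying (2.2) and (2.7) may be used below. Define
$$\mu_0=0,\qquad\mu_n-\mu_{n-1}=r_n,\qquad s_n=J_n(\mathfrak m^2).$$
Adding a constant to $\mathfrak m$, we arrange that $s_0=0$. By (2.4), $s_n-s_{n-1}=\rho_n\mathfrak q_n$, where $\mathfrak q=\Gamma\mathfrak m$. So $\mu_n$ and $s_n$ are the sums of $\rho_n\mathbf 1$ and $\rho_n\mathfrak q_n$ that appear in [DG2].

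For $z\in\mathbb L_n\cup\mathbb L_{n+1}$ we have $s_n-\mathfrak m(z)=J_n((\mathfrak m-\mathfrak m(z))^2)$, so
$$|s_n-\mathfrak m(z)|\le C/r_n.\tag{2.8}$$
By (2.4) and (2.7), $\operatorname{osc}_n\mathfrak m\asymp1/r_n$. With (2.5) and $k_1=k_0+2$ this gives
$$0\le s_n-s_{n-1}\le C/r_n,\qquad1/r_n\le C(s_{n+k_1}-s_{n-k_1}).\tag{2.9}$$

The next lemma reduces equations on the strip to scalar ones.

**Lemma 2.4.** *Given $g$, put $u_n=2W_n(g,\mathfrak m-s_n)$ and $j_n=J_n^*(g)$. Then $|u_n-g(z)|\le C\operatorname{osc}_ng$ for $z\in\mathbb L_n\cup\mathbb L_{n+1}$, and*
$$j_n-j_{n-1}=\rho_n(\mathcal L^*g)_n,\qquad u_n-u_{n-1}=2j_{n-1}(s_n-s_{n-1})+O\big(\max_{\mathbb L_n}|\mathcal L^*g|\big).\tag{2.10}$$

*Proof.* We have $u_n-g(z)=2W_n(g-g(z),\mathfrak m-s_n)$, so (2.8) gives the first claim. The equation for $j_n$ is (2.4). By (2.3),
$$u_n-u_{n-1}=2j_{n-1}(s_n-s_{n-1})-2\sum_{z\in\mathbb L_n}\rho(z)(\mathfrak m(z)-s_n)\mathcal L^*g(z),$$
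and (2.8) bounds the last sum. ∎

Taking $g=\mathfrak m^*$ and using (2.8) for the reversed walk, we get
$$s_n^*=s_n+\mathrm{const}+O(1/r_n).\tag{2.11}$$

### 2.5. The discrepancy of an environment

For integers $L\ge1$ put
$$\mathcal D(L)=\frac1L+\frac1L\inf_{a>0}\max_{|n|\le L}\Big(\Big|\frac{\mu_n}a-n\Big|+|aDs_n-n|\Big),\qquad\Delta(L)=\sup_{K\ge L}\mathcal D(K).\tag{2.12}$$
*Rescaling* means replacing $(\rho,\mathfrak m)$ by $(\rho/a,a\mathfrak m)$. It changes $(\mu_n,s_n)$ to $(\mu_n/a,as_n)$ and preserves (2.7) and $\mathcal D$.

We use only one property of the environments with *bounded potential*. By [DG2, §2.5 and §4], they have a bounded positive invariant measure with $\rho_nP_n=\rho_{n+1}Q_{n+1}\zeta_n$ for stochastic matrices $\zeta_n$. They also have a harmonic function with bounded increments and nonzero flux. After normalisation this pair satisfies (2.2) and (2.7). Since $\operatorname{osc}_n\mathfrak m\asymp1/r_n$, we conclude that $r_n\asymp1$.

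## 3. Application to three classes of environments

### 3.1. The environments

The following examples are those of [DG2], and we assume the ellipticity condition of that paper. In all three the potential is bounded.

**Example 3.1 (quasiperiodic).** $(P,Q,R)_n$ is a $C^\infty$ function of $\omega+n\gamma\in\mathbb T^d$, the vector $\gamma$ is Diophantine, and the walk is recurrent. Put $\Psi_N=N^{-1/2}$.

**Example 3.2 (independent).** The triples $(P,Q,R)_n$ are i.i.d. and the potential is bounded. Put $\Psi_N=N^{-1/4}\sqrt{\ln\ln N}$.

**Example 3.3 (perturbed simple walk).** Here $m=1$, $P_n=\frac12-a_n$ and $Q_n=\frac12+a_n$. We assume $a_n=O(|n|^{-\kappa})$ with $\kappa>1$, and $\prod_{n\in\mathbb Z}P_n/Q_n=1$. Let $\Psi_N$ be $N^{-(\kappa-1)/2}$, $N^{-1/2}\ln N$ or $N^{-1/2}$ according as $\kappa<2$, $\kappa=2$ or $\kappa>2$.

### 3.2. The results

Let $z\in\mathbb L_0$. The statements hold for every environment in Examples 3.1 and 3.3, and almost surely in Example 3.2.

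**Theorem 3.4 (Optimal CLT).** *In each example there is $D>0$ such that $\mathcal K_N=O(\Psi_N)$. Moreover:*

*(a) In Example 3.1, $\varepsilon_N(z)\asymp N^{-1/2}$.*

*(b) In Example 3.2, either $\mathcal K_N\asymp N^{-1/2}$ almost surely, or $\limsup\varepsilon_N(z)/\Psi_N>0$ almost surely. The second case occurs, for instance, if $m=1$ and $P_n=Q_n$ is not deterministic.*

*(c) In Example 3.3 with $a_0=0$ and $a_n=\frac14\operatorname{sign}(n)|n|^{-\kappa}$, we have $\limsup\mathcal K_N/\Psi_N>0$.*

The exponents in [DG2, Theorem 3.6] are $\frac18$, $\frac18$ and $\min(\frac18,\frac{\kappa-1}2)$, each with a loss of $\epsilon$. Among reversible models, Mourrat [Mo] obtained the exponent $\frac1{10}$ for random conductances on $\mathbb Z$. Andres, Croydon and Kumagai [ACK] proved quantitative central and local limit theorems for the Bouchaud trap model. For transient walks see [AP].

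We call the walk *lazy* if $\inf_z\mathfrak P(z,z)>0$.

**Theorem 3.5 (Local Limit Theorem).** *In each example $a=\lim\mu_n/n$ exists. For lazy walks in Examples 3.1 and 3.2, uniformly for $x(z')/\sqrt N$ in a bounded set,*
$$\mathbb P_z(\xi_N=z')=\frac{\rho(z')}a\,\varphi_{DN}(x(z'))\,(1+O(\Psi_N)).$$
*In Example 3.3 this holds for $x(z')\equiv N\pmod2$, with the right side doubled.*

The main term is that of [DG2, Theorem 3.8], where the error is $o(1)$.

## 4. The Green function

### 4.1. A sector estimate

**Lemma 4.1.** *There are $\theta\in(0,\pi/4)$ and $c_1\in(0,1)$ with the following property. Let $\lambda\ne0$ and $|\arg\lambda|\le\frac\pi2+\theta$. Let $\psi$ be a bounded real function of the layer, with increments at most $c_1\min(1,|\lambda|^{1/2})$ in modulus. Then*
$$|\langle(\lambda-e^\psi\mathcal Le^{-\psi})f,f\rangle|\ge c\,\mathcal N(f),\qquad\text{where }\ \mathcal N(f)=|\lambda|\|f\|_2^2+\mathcal E(f).$$

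*Proof.* It suffices to take $f$ of finite support. Let $\tilde f(n,i)=f(n,1)$. On $\mathbb L_n$ we have $|f-\tilde f|\le\operatorname{osc}_nf$ and $|\mathcal Lf|\le\operatorname{osc}_{n-1}f+\operatorname{osc}_nf$. Hence $|\langle\mathcal Lf,f-\tilde f\rangle|\le C\mathcal E(f)$. By (2.4) and summation by parts,
$$|\langle\mathcal Lf,\tilde f\rangle|\le\sum_n|J_n(f)|\operatorname{osc}_nf\le C\mathcal E(f).$$
By (2.6), $-\langle\mathcal Lf,f\rangle$ therefore lies in a fixed sector $|\arg|\le\frac\pi2-2\theta$. This proves the case $\psi=0$.

Let $d_n=\psi(n+1)-\psi(n)$ and $d=\sup|d_n|$. Expanding the exponential gives
$$\langle(e^\psi\mathcal Le^{-\psi}-\mathcal L)f,f\rangle=-\sum_nd_nW_n(\bar f,f)+O(d^2\|f\|_2^2).$$
Since $W_n(1,1)=0$, we have $|W_n(\bar f,f)|\le Cr_n\operatorname{osc}_nf\cdot\max_{\mathbb L_n\cup\mathbb L_{n+1}}|f|$. So the sum is $O(d\|f\|_2\mathcal E(f)^{1/2})$. The whole perturbation is at most $Cc_1\mathcal N(f)$, and we choose $c_1$ small. ∎

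In particular $\|(\lambda-\mathcal L)^{-1}\|\le C/|\lambda|$ in this sector. Thus $e^{t\mathcal L}$ is a bounded analytic semigroup on $L^2(\rho)$ with bounded generator, and
$$\|\mathcal L^ie^{t\mathcal L}\|\le C_i(1+t)^{-i}.\tag{4.1}$$

### 4.2. A priori bounds

Fix an integer $L\ge1$ and write $\langle x\rangle=1+|x|/L$. Assume that
$$\sum_{|n|\le K}(r_n+1/r_n)\le CK^2/L\quad\text{for all }K\ge L.\tag{4.2}$$
Then
$$|f(z)|^2\le CL\langle x(z)\rangle^2\big(L^{-2}\|f\|_2^2+\mathcal E(f)\big).\tag{4.3}$$
Indeed, let $I$ be a set of $L$ consecutive integers containing $x(z)$, and let $R=\sum_I1/r_n\le CL\langle x(z)\rangle^2$. By Cauchy–Schwarz, $\sum_Ir_n\ge L^2/R$. So $|f|^2\le RL^{-2}\|f\|_2^2$ at some site of these layers, while $(\sum_I\operatorname{osc}_nf)^2\le R\,\mathcal E(f)$.

Let $\mathcal C$ be the boundary of $\{|\lambda|\ge L^{-2},\ |\arg\lambda|\le\frac\pi2+\theta\}$, oriented upwards. For $\lambda\in\mathcal C$ put $\tau=|\lambda|L^2\ge1$. Fix $z_0\in\mathbb L_{x_0}$ with $|x_0|\le L$. The *Green function* is
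$$g=(\lambda-\mathcal L^*)^{-1}\big(1_{z_0}/\rho(z_0)\big).$$
For $L^2\le N\le4L^2$,
$$\frac{e^{N\mathcal L}(z_0,z)}{\rho(z)}=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda N}g(z)\,d\lambda,\qquad\int_{\mathcal C}|e^{\lambda N}|\tau^3|d\lambda|\le CL^{-2}.\tag{4.4}$$

**Lemma 4.2.** *Under (4.2),*
$$|g(z)|\le CLe^{-c|x(z)|/L},\qquad\sum_ne^{c|n|/L}(1+r_n)\operatorname{osc}_ng\le CL,\qquad\operatorname{osc}_ng\le\frac{C\tau}{r_n}.$$

*Proof.* Let $\psi(n)=\min(c_1|n-x_0|/L,M)$ and $f=e^\psi g$. Lemma 4.1 for $\mathcal L^*$ and (4.3) give
$$\mathcal N(f)\le C|f(z_0)|\le C(L\,\mathcal N(f))^{1/2}.$$
So $\mathcal N(f)\le CL$, uniformly in $M$. Applying (4.3) again and letting $M\to\infty$, we get the first bound.

Next, $e^{\psi(n)}\operatorname{osc}_ng\le C\operatorname{osc}_nf+CL^{-1}\max_{\mathbb L_n\cup\mathbb L_{n+1}}|f|$. Therefore $\sum e^{2c_1|n|/L}r_n(\operatorname{osc}_ng)^2\le CL$, and the second bound follows from Cauchy–Schwarz and (4.2).

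Finally, $\|\mathcal L^*g\|_1\le|\lambda|\|g\|_1+1\le C\tau$, so Lemma 2.2 gives the third bound. ∎

### 4.3. Comparison with Brownian motion

Let $u_n,j_n$ correspond to $g$ as in Lemma 2.4. Extend $u,j,\mu,s$ to right-continuous step functions by $u(x)=u_{\lfloor x\rfloor}$, and so on. Put
$$\nu(x)=\mu(x)-x,\qquad\sigma(x)=Ds(x)-x,\qquad\zeta=\sqrt{2\lambda/D}.$$
Then $\operatorname{Re}\zeta\asymp|\zeta|\asymp|\lambda/\zeta|\asymp\tau^{1/2}/L$. The Brownian counterparts of $u$ and $j$ are
$$U^0(x)=\frac{e^{-\zeta|x-x_0|}}{D\zeta},\qquad V^0(x)=\big(\tfrac12-1_{x\ge x_0}\big)e^{-\zeta|x-x_0|}.$$

Suppose that for some $\Delta\in[1/L,1]$,
$$|\nu(x)|+|\sigma(x)|\le C\Delta L\langle x\rangle^2\quad\text{for all }x.\tag{4.5}$$
By (2.9), this implies (4.2) and also $1/r_n\le C\Delta L\langle n\rangle^2$.

**Lemma 4.3.** *Under (4.5),*
$$|j(x)-V^0(x)|+L^{-1}|u(x)-U^0(x)|\le C\tau^2\Delta\,e^{-c|x|/L}.$$

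*Proof.* For a complex measure $\eta$ on $\mathbb R$ write $[\eta]=\int e^{c|x|/L}|d\eta|$. Powers of $\langle x\rangle$ will be absorbed by decreasing $c$. A subscript minus on $j$ or $\nu$ denotes the left limit.

Since $\mathcal L^*g=\lambda g-1_{z_0}/\rho(z_0)$, Lemma 2.4 gives the identities of measures
$$du=2j_-\,ds+\eta_1,\qquad dj=\lambda u\,d\mu-\delta_{x_0}+\eta_2.\tag{4.6}$$
Here $\eta_1,\eta_2$ are carried by $\mathbb Z$, and
$$|\eta_1(n)|\le C|\lambda|\max_{\mathbb L_n}|g|+C\,1_{n=x_0}/r_{x_0},\qquad|\eta_2(n)|\le C|\lambda|r_n\operatorname{osc}_ng.$$
Lemma 4.2 now yields
$$[\eta_1]\le C\tau\Delta L,\qquad[\eta_2]\le C\tau/L,\qquad[du]\le CL,\qquad[dj]\le C\tau.\tag{4.7}$$
It also shows that $u$ and $j$ vanish at $\pm\infty$. Hence $|u(x)|\le CLe^{-c|x|/L}$ and $|j(x)|\le C\tau e^{-c|x|/L}$.

Put $U=u-\frac2Dj\sigma$ and $V=j-\lambda u\nu$. We have $d(j\sigma)=j_-d\sigma+\sigma\,dj$ and $d(u\nu)=u\,d\nu+\nu_-du$. So (4.6) becomes
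$$dU=\tfrac2DV\,dx+\chi_1,\qquad dV=\lambda U\,dx-\delta_{x_0}+\chi_2,$$
where
$$\chi_1=\tfrac2D(\lambda u\nu\,dx-\sigma\,dj)+\eta_1,\qquad\chi_2=\tfrac{2\lambda}Dj\sigma\,dx-\lambda\nu_-\,du+\eta_2.\tag{4.8}$$
The differentials $d\sigma$ and $d\nu$ have disappeared. By (4.5) and (4.7), $[\chi_1]\le C\tau\Delta L$ and $[\chi_2]\le C\tau^2\Delta$.

Let $Z_\pm=V\pm(\lambda/\zeta)U$ and $\chi_\pm=\chi_2\pm(\lambda/\zeta)\chi_1$. Then $dZ_\pm=\pm\zeta Z_\pm\,dx-\delta_{x_0}+\chi_\pm$. Since $Z_\pm$ are bounded,
$$\begin{aligned}Z_-(x)&=\int_{(-\infty,x]}e^{-\zeta(x-y)}(\chi_--\delta_{x_0})(dy),\\ Z_+(x)&=-\int_{(x,\infty)}e^{-\zeta(y-x)}(\chi_+-\delta_{x_0})(dy).\end{aligned}\tag{4.9}$$
The terms with $\delta_{x_0}$ equal $V^0\pm(\lambda/\zeta)U^0$. The others are $O(\tau^2\Delta e^{-c|x|/L})$, because $[\chi_\pm]\le C\tau^2\Delta$. This proves the stated bound for $V$ and $U$. By (4.5), $|j-V|+L^{-1}|u-U|$ obeys it as well. ∎

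## 5. The Central Limit Theorem

### 5.1. General result

**Theorem 5.1.** *For every environment satisfying (2.1) and all integers $N,L\ge1$,*
$$\mathcal K_N\le C\Delta(\lfloor\sqrt N\rfloor),\qquad\min(1,\mathcal D(L))\le C\max_{16L^2\le t\le18L^2}\mathcal K_t.$$
*Consequently $\sup_{N\ge L^2}\mathcal K_N\asymp\min(1,\Delta(L))$. In particular, $\mathcal K_N\to0$ if and only if $\mathcal D(L)\to0$.*

**Corollary 5.2.** *Let $0<\beta\le1$. Then $\mathcal K_N=O(N^{-\beta/2})$ if and only if, for some $a>0$,*
$$\mu_n=an+O(|n|^{1-\beta}),\qquad s_n=\frac n{aD}+O(|n|^{1-\beta})\qquad(n\to\pm\infty).$$

These conditions follow from the hypotheses of [DG2, Theorem 6.8]. That theorem requires the same estimates on all mesoscopic windows, together with a bounded potential. Its additional hypothesis on $\mathfrak m$ is redundant by (2.8).

### 5.2. The upper bound

Choose $k$ such that $\mathfrak P^k(z,z)\ge c$ for all $z$. By (2.1), $k=k_0!$ will do, and for a lazy walk we take $k=1$. Let $S(v)=(1+v+\dots+v^{k-1})/k$. Let $G$ be a fixed polynomial divisible by $S^{12}$, with $G(1)=1$, and put
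$$T_N=\mathfrak P^NG(\mathfrak P)-e^{N\mathcal L}.$$
For $G=S^{12}$, the first term is the law of $\xi_{N+\Theta}$, where $\Theta$ is an independent random time with $0\le\Theta\le12k$.

**Lemma 5.3.** *Assume (4.2), $|x(z_0)|\le L$ and $L^2\le N\le4L^2$. Then*
$$|T_N(z_0,z)|\le C\rho(z)L^{-3}\langle x(z)\rangle.$$
*If $G=S^{12}$, then also $\sum_z|T_N(z_0,z)|\le C/L$.*

*Proof.* Let $\mathcal R=(L^{-2}-\mathcal L)^{-1}$. Lemma 4.1 and (4.3) give $|\mathcal Rf(z)|\le CL^{3/2}\langle x(z)\rangle\|f\|_2$. The same holds for $\mathcal R^*$, so by duality $\|\mathcal R1_z\|_2\le C\rho(z)L^{3/2}\langle x(z)\rangle$. Write
$$T_N=\mathcal R\,\big[(L^{-2}-\mathcal L)^2T_N\big]\,\mathcal R.$$
The middle factor has norm $O(L^{-6})$ by Lemma A.1. This proves the first claim.

By (4.2), the sites with $|x(z)|\le L^{4/3}$ contribute $O(1/L)$ to the sum. By (4.4) and Lemma 4.2, the measure $e^{N\mathcal L}(z_0,\cdot)$ gives mass $O(1/L)$ to the other sites. So does the law of $\xi_{N+\Theta}$, because both measures have total mass one. ∎

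*Proof of the upper bound in Theorem 5.1.* Let $L=\lfloor\sqrt N\rfloor$ and $\Delta=\Delta(L)$. We may assume $\Delta\le1/8$. For each $K\ge L$ choose $a(K)$ for which the maximum in (2.12), taken over $|n|\le K$, is at most $K\mathcal D(K)$. Comparing the estimates for $\mu_K$ at the scales $K$ and $2K$, we get
$$\big(a(2K)/a(K)\big)^{\pm1}\le1+4\Delta(K).\tag{5.1}$$
Rescale so that $a(L)=1$. Then $a(2^iL)^{\pm1}=1+O(2^i\Delta)$. Hence $|\mu_n-n|+|Ds_n-n|\le C4^i\Delta L$ for $|n|\le2^iL$, which gives (4.5).

Let $|x_0|\le L$. By (2.10),
$$\sum_{i\le n}\rho_ig_i=\lambda^{-1}(j_n+1_{n\ge x_0}).$$
The function $\lambda^{-1}(V^0(n)+1_{n\ge x_0})$ is the Laplace transform of $t\mapsto\Phi((n-x_0)/\sqrt{Dt})$, and it can be inverted along $\mathcal C$. Therefore (4.4) and Lemma 4.3 give
$$\sum_{x(z)\le n}e^{N\mathcal L}(z_0,z)=\Phi\Big(\frac{n-x_0}{\sqrt{DN}}\Big)+O(\Delta).$$
By Lemma 5.3, the same formula holds for $\mathbb P_{z_0}(X_{N+\Theta}\le n)$. Since $|X_{N+\Theta}-X_N|\le12k$ and $\Delta\ge1/L$, we obtain $\varepsilon_N(z_0)\le C\Delta$. ∎

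### 5.3. The lower bound

We first show that two approximate solutions determine the coefficients of the recurrences (2.10).

**Lemma 5.4.** *Let $I=[y_1,y_2]$, and let $p:I\to\mathbb R^2$ be smooth with $\det(p,p')\ne0$ on $I$. Let $A,B$ be nondecreasing right-continuous functions on $I$ with total increments at most $C$. Let $\mathbf u:I\to\mathbb R^2$ satisfy $|\mathbf u|\le C$ and, for all $y\in I$,*
$$\mathbf u(y)=\mathbf u(y_1)+\int_{(y_1,y]}p'\,dB+O(\epsilon),\qquad\int_{(y_1,y]}\mathbf u\,dA=\int_{y_1}^yp(v)\,dv+O(\epsilon).$$
*Then there are $b\asymp1$ and $b'$ such that, for all $y\in I$,*
$$b\,(A(y)-A(y_1))=y-y_1+O(\epsilon),\qquad\int_{y_1}^y(B(v)-bv-b')\,dv=O(\epsilon).$$

*Proof.* We may assume that $\epsilon$ is small. Changing $\mathbf u$ by $O(\epsilon)$, we may also assume that $d\mathbf u=p'\,dB$.

Write $\mathbf u=h_1p+h_2p'$ and $p''=\alpha_1p+\alpha_2p'$. The $\alpha_i$ are smooth, and the $h_i$ have supremum and variation at most $C$. Comparing coefficients in $d\mathbf u=p'\,dB$ gives
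$$dh_1=-\alpha_1h_2\,dy,\qquad dB=dh_2+(h_1+\alpha_2h_2)\,dy.\tag{5.2}$$

The vector measure $\mathbf u\,dA-p\,dy$ is $O(\epsilon)$ on every subinterval of $(y_1,y_2]$. This remains true after multiplication by a function with bounded supremum and variation. Apply to it the linear forms $\det(\cdot,\mathbf u)/\det(p,p')$ and $\det(\cdot,p')/\det(p,p')$. We get
$$\int_{y_1}^yh_2\,dv=O(\epsilon),\qquad\int_{(y_1,y]}h_1\,dA=y-y_1+O(\epsilon).$$
The first relation and (5.2) give, after integration by parts, $h_1=b+O(\epsilon)$ and $B=by+b'+h_2+O(\epsilon)$, where $b=h_1(y_1)$. Both formulas follow. Finally $|b|\le C$, and the formula for $A$ at $y=y_2$ gives $b\ge c$. ∎

Fix smooth probability densities $w_1,w_2$ supported in $(16,17)$ and $(17,18)$ respectively. Let $w=(w_1,w_2)$ and $\mathcal T=[16L^2,18L^2]\cap\mathbb Z$. For an integer $y_0$ put
$$F(y)=\int w(t)\,\Phi\Big(\frac{y-y_0}{\sqrt{Dt}}\Big)dt,\qquad p=F'.$$
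Then $\det(p,p')\ne0$ for $y\ne y_0$, since it equals
$$\frac{y-y_0}D\iint w_1(t_1)w_2(t_2)\,\varphi_{Dt_1}(y-y_0)\varphi_{Dt_2}(y-y_0)\Big(\frac1{t_1}-\frac1{t_2}\Big)dt_1dt_2.$$
Suppose that $\epsilon\ge c/L$ and that $f_t=\Phi((n-y_0L)/\sqrt{Dt})+O(\epsilon)$ for $t\in\mathcal T$. Comparing sums with integrals and using the heat equation, we get
$$\begin{aligned}L^{-2}\sum_tw(t/L^2)f_t&=F(n/L)+O(\epsilon),\\ \sum_t\big[w((t-1)/L^2)-w(t/L^2)\big]f_t&=\tfrac D2p'(n/L)+O(\epsilon).\end{aligned}\tag{5.3}$$

**Proposition 5.5.** *Let $I=[y_1,y_2]$ be a fixed interval with integer endpoints that does not contain $y_0$. Let $z\in\mathbb L_{y_0L}$ and $\epsilon=\max_{t\in\mathcal T}\varepsilon_t(z)$. If $\sum_{n\in LI}(r_n+1/r_n)\le CL$, then there are $b\asymp1$ and $b'$ such that, for $n\in LI$,*
$$b(\mu_n-\mu_{y_1L})=n-y_1L+O(\epsilon L),\qquad\int_{y_1L}^n(Ds(x)-bx-b')\,dx=O(\epsilon L^2).$$

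*Proof.* Let $\pi_t=\mathbb P_z(\xi_t=\cdot)/\rho$ and $g_0=L^{-2}\sum_{t\in\mathcal T}\pi_t$. Then $\|g_0\|_1\le3$ and $\|\mathcal L^*g_0\|_1\le2L^{-2}$. By Cauchy–Schwarz, $\sum_{LI}r_n\ge cL$, so $g_0\le C/L$ at some site of these layers. By Lemma 2.2, $\sum_{LI}\operatorname{osc}_ng_0\le C/L$. Thus $g_0\le C/L$ on $\mathbb L_n\cup\mathbb L_{n+1}$ for all $n\in LI$.

Now let $g=L^{-2}\sum_tw(t/L^2)\pi_t$. Then
$$\mathcal L^*g=L^{-2}\sum_t\big[w((t-1)/L^2)-w(t/L^2)\big]\pi_t.$$
On the same layers $|g|\le Cg_0\le C/L$ and $|\mathcal L^*g|\le CL^{-2}g_0\le CL^{-3}$. Lemma 2.2 gives $r_n\operatorname{osc}_ng\le CL^{-2}$.

Define $u_n,j_n$ from $g$ by Lemma 2.4, and use (5.3) with $f_t=\mathbb P_z(X_t\le n)$. For $n\in LI$ we obtain
$$\sum_{y_1L<i\le n}r_iu_i=F(n/L)-F(y_1)+O(\epsilon),\qquad L^2j_n=\tfrac D2p'(n/L)+O(\epsilon).$$
Together with (2.9) and (2.10), these are the hypotheses of Lemma 5.4 for
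$$\mathbf u(y)=Lu(Ly),\qquad A(y)=\mu(Ly)/L,\qquad B(y)=Ds(Ly)/L.\qquad∎$$

*Proof of the lower bound in Theorem 5.1.* Let $\epsilon=\max_{t\in\mathcal T}\mathcal K_t$. We may assume that $\epsilon$ is small. Then $L$ is large, because $\epsilon\ge c/L$. Rescale so that $\sum_{|n|\le4L}r_n=L$.

*Step 1: a rough bound.* Let $N=16L^2$ and $H_\pm=\{z:3L<\pm x(z)\le4L\}$. For $|x(z)|\le4L$ we have $\mathbb P_z(\xi_N\in H_\pm)\ge c$. By invariance, $\rho(H_-)\ge cL$.

Put $v=N^{-1}\sum_{t<N}\mathfrak P^t1_{H_+}$. Then $0\le v\le1$ and $\mathcal Lv=N^{-1}(\mathfrak P^N1_{H_+}-1_{H_+})$. By (2.6), $\mathcal E(v)\le C\|\mathcal Lv\|_1\le C/L$. For $|n|\le3L$, (2.4) gives
$$Cr_n\operatorname{osc}_nv\ge J_n(v)=\frac1N\sum_{x(z)\le n}\rho(z)\mathbb P_z(\xi_N\in H_+)\ge\frac cL.$$
Therefore $\sum_{|n|\le3L}1/r_n\le CL^2\mathcal E(v)\le CL$.

*Step 2: the forward equation.* Apply Proposition 5.5 with $y_0=-3$ and $I=[-2,2]$. For $|n|\le L$ it gives
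$$b\mu_n=n+O(\epsilon L),\qquad\int_0^n(Ds(x)-bx-b')\,dx=O(\epsilon L^2).\tag{5.4}$$

*Step 3: the backward equation.* Now put $v(z)=L^{-2}\sum_tw(t/L^2)\mathbb P_z(X_t>-3L)$. By (5.3), on $\mathbb L_n$ with $|n|\le4L$,
$$v=F(n/L)+O(\epsilon),\qquad L^2\mathcal Lv=\tfrac D2p'(n/L)+O(\epsilon).$$
In particular $\operatorname{osc}_nv\le C\epsilon$ for $|n|\le2L$. For these $n$, Lemma 2.4 for the reversed walk gives
$$J_n(v)-J_{n-1}(v)=L^{-2}r_n\big(\tfrac D2p'(n/L)+O(\epsilon)\big),$$
$$2\sum_{-2L<i\le n}J_{i-1}(v)(s_i^*-s_{i-1}^*)=F(n/L)-F(-2)+O(\epsilon).$$
By the first formula, $J_n(v)$ varies by $O(1/L)$ in this range. By (2.9) and Cauchy–Schwarz, $s^*_{2L}-s^*_{-2L}\asymp L$. The second formula then shows that $J_n(v)=O(1/L)$. So Lemma 5.4 applies to
$$\mathbf u(y)=\tfrac{2L}DJ_{\lfloor Ly\rfloor-1}(v),\qquad A(y)=Ds^*(Ly)/L,\qquad B(y)=\mu(Ly-1)/L.$$

Thus on $[-2L,2L]$ the function $s^*$ is within $O(\epsilon L)$ of an affine function of bounded slope. By (2.9), $1/r_n\le C\epsilon L$ for $|n|\le L$. By (2.11) and $s_0=0$, there is $b''$ with $Ds_n=b''n+O(\epsilon L)$ for $|n|\le L$. Comparison with (5.4) gives $b''=b+O(\epsilon)$. Taking $a=1/b$ in (2.12), we obtain $\mathcal D(L)\le C\epsilon$. ∎

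*Proof of Corollary 5.2.* By Theorem 5.1, $\mathcal K_N=O(N^{-\beta/2})$ is equivalent to $\mathcal D(L)=O(L^{-\beta})$. The stated asymptotics imply this bound. Conversely, the bound and (5.1) give $a(2^i)=a+O(2^{-i\beta})$ for some $a>0$, and the asymptotics follow. ∎

### 5.4. Examples

*Proof of Theorem 3.4.* In all three cases $r_n\asymp1$, so $s_n=\mathfrak m(n,1)+O(1)$ by (2.8).

(a) By [DG2, Lemma 6.10], $\rho_n$ and $\mathfrak m_n-\mathfrak m_{n-1}$ are $C^\infty$ functions of $\omega+n\gamma$. A smooth function of mean zero has bounded sums along a Diophantine rotation. Hence $\mu_n=an+O(1)$ and $s_n=a'n+O(1)$, where $a,a'>0$ by (2.9) and $r_n\asymp1$. With $D=1/(aa')$ we get $\Delta(L)=O(1/L)$.

(b) By [DG2, Lemma 6.12 and its proof], $\rho_n$ and $\mathfrak m_n-\mathfrak m_{n-1}$ are bounded Hölder functions of the shifted environment. Thus changing the $i$-th triple changes them by $O(e^{-c|n-i|})$. Let $a,a'$ be the means of $r_n$ and of $\mathfrak m(n,1)-\mathfrak m(n-1,1)$, and put $D=1/(aa')$. Let $f_n$ be either of these two sequences, centered.

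We use Gordin's martingale approximation [Go]. Let $\mathcal F_i$ be generated by the triples with index at most $i$, and put
$$M_i=\sum_{n\in\mathbb Z}\big(\mathrm E[f_n|\mathcal F_i]-\mathrm E[f_n|\mathcal F_{i-1}]\big).$$
The $n$-th term is $O(e^{-c|n-i|})$. So $(M_i)$ is a bounded stationary ergodic martingale difference sequence, and the sums of $f$ and $M$ over any interval differ by $O(1)$. If $M=0$ for both sequences, then $\Delta(L)=O(1/L)$, which is the first alternative.

When $M\ne0$ we apply the functional law of the iterated logarithm [HS]. It says that the interpolated paths
$$y\mapsto\big(2\,\mathrm E[M_0^2]\,K\ln\ln K\big)^{-1/2}\sum_{1\le i\le yK}M_i$$
are almost surely relatively compact in $C[0,1]$, with limit set $\{h:h(0)=0,\ \int h'^2\le1\}$. The negative half-line is treated by reversing the filtration. Hence $\Delta(L)=O(L^{-1/2}\sqrt{\ln\ln L})$ and $\mathcal K_N=O(\Psi_N)$.

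Suppose that $\varepsilon_N(z)=o(\Psi_N)$. Apply Proposition 5.5 with $y_0=0$, $I=[1,4]$ and $L=\lfloor K/4\rfloor$. It shows that every limit path is affine on $[\frac14,1]$, which is false. This proves the second alternative. For $m=1$ and $P_n=Q_n$ the numbers $r_n=1/(2P_n)$ are i.i.d., so $M\ne0$ unless they are deterministic.

(c) Put $c_n=\prod_{i\le n}P_i/Q_i=\prod_{i>n}Q_i/P_i=1+O(|n|^{1-\kappa})$. We may take $\rho_n=(c_n+c_{n-1})/2$ and $\mathfrak m_{n+1}-\mathfrak m_n=1/c_n$. Summation gives $\Delta(L)=O(\Psi_{L^2})$ with $D=1$.

For $\kappa>2$ the lower bound is the trivial one. For the stated $a_n$ we have $c_n-1\sim n^{1-\kappa}/(\kappa-1)$ as $n\to+\infty$. So $\mu_n-n$ is asymptotic to a positive multiple of $n^{2-\kappa}$ if $\kappa<2$, and to $\ln n$ if $\kappa=2$. Take $n=\lfloor L/2\rfloor$ in the first case and $n=\lfloor\sqrt L\rfloor$ in the second. Then
$$CL\,\mathcal D(L)\ge|\mu_n-n\mu_L/L|\ge cL\Psi_{L^2},$$
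and Theorem 5.1 applies. ∎

## 6. A single starting point

From one starting point, the distribution function detects only averages of $s_n$. Given $a>0$, put
$$\bar\sigma_n=\frac1n\int_0^n(aDs(x)-x)\,dx\qquad(n\ne0).$$

**Theorem 6.1.** *Suppose that $r_n\asymp1$, as is the case for a bounded potential. Let $z\in\mathbb L_0$ and $0<\beta\le1$. Then $\varepsilon_N(z)=O(N^{-\beta/2})$ if and only if, for some $a>0$, each of the quantities*
$$\text{(i) }\ \mu_n-an,\qquad\text{(ii) }\max_{1\le n'/n\le2}|\bar\sigma_{n'}-\bar\sigma_n|,\qquad\text{(iii) }\ \bar\sigma_n+\bar\sigma_{-n}$$
*is $O(|n|^{1-\beta})$ as $n\to\pm\infty$.*

For $\beta<1$, summation over dyadic scales shows that the bound on (ii) is equivalent to $\bar\sigma_n=O(|n|^{1-\beta})$, which implies the bound on (iii).

*Proof. Sufficiency.* Rescale so that $a=1$. We show that the bounds on (i) and (ii) imply, with $L=\lfloor\sqrt N\rfloor$ and uniformly in $n$,
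$$\mathbb P_z(X_N\le n)=\Phi\Big(\frac n{\sqrt{DN}}\Big)+\frac{\bar\sigma_L+\bar\sigma_{-L}}2\,\varphi_{DN}(n)+O(L^{-\beta}).\tag{6.1}$$
We repeat the proof of Lemma 4.3 with $\Delta=L^{-\beta}$. Conditions (4.2) and (4.7) hold, and so does the bound on $\nu$ in (4.5). Only the terms of (4.8) containing $\sigma$ need a new estimate. Since $\sigma(0)=0$, their contribution to $\chi_\pm$ is
$$\tfrac{2\lambda}D\,\sigma\,\big(j\,dy\mp\zeta^{-1}(dj+\delta_0)\big),\qquad\text{where }\ dj+\delta_0=\lambda u\,dy+\lambda u\,d\nu+\eta_2.\tag{6.2}$$

Put $h_\pm=0$ if $\beta<1$, and $h_\pm=\bar\sigma_{\pm L}=O(\ln2L)$ if $\beta=1$. Write $\sigma=\sigma_0+\sigma_1$, where $\sigma_0=h_+1_{x\ge0}+h_-1_{x<0}$. Then
$$\Big|\int_0^x\sigma_1\,dy\Big|\le C\Delta L^2\langle x\rangle^2.$$
For $\beta=1$ this uses $|\bar\sigma_{\pm n}-\bar\sigma_{\pm L}|\le C(1+|\ln(n/L)|)$ for $n\ge1$. Also $|\sigma_1(x)|\le CL\langle x\rangle$, and $\sigma_1$ has variation $O(L)$ on every interval of length $L$.

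Let $\phi(y)$ be either kernel in (4.9), extended by zero. Its supremum and variation are bounded. Integration by parts and (4.7) give
$$\Big|\int\phi j\sigma_1\,dy\Big|\le C\tau\Delta L^2,\qquad\Big|\int\phi u\sigma_1\,dy\Big|+\Big|\int\phi u\sigma_1\,d\nu\Big|\le C\Delta L^3.$$
Directly from (4.7), $|\int\phi\sigma_1\,d\eta_2|\le C\tau$. Hence $\sigma_1$ contributes $O(\tau^2\Delta)$ to $Z_\pm$. For $\beta<1$ this proves $j=V^0+O(\tau^2\Delta)$.

Let $\beta=1$. The case $\beta=\frac12$ gives $j=V^0+O(\tau^2L^{-1/2})$. So replacing $j$ by $V^0$ in the $\sigma_0$-part of (6.2) changes $Z_\pm$ by $O(\tau^{5/2}L^{-3/2}\ln2L)$, after an integration by parts. With this replacement that part equals $\mp\frac{2\lambda}Dh_\pm e^{-\zeta|y|}1_{\pm y>0}\,dy$. By (4.9) it contributes $\lambda h_\pm U^0$ to $Z_\pm$. In both cases, therefore,
$$j=V^0+\tfrac\lambda2(h_++h_-)U^0+O(\tau^3\Delta).$$
Here $U^0(n)$ is the Laplace transform of $t\mapsto\varphi_{Dt}(n)$. Now (6.1) follows from (4.4) and Lemma 5.3 as in Section 5.2. For $\beta<1$ its middle term is absorbed in the error.

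*Necessity.* Apply Proposition 5.5 with $y_0=0$, $I=[1,4]$ and $L=2^i$. Call the resulting constants $b_L,b_L'$. Comparison on $[2L,4L]$ gives
$$b_{2L}-b_L=O(L^{-\beta}),\qquad b'_{2L}-b'_L=O(L^{1-\beta}).$$
So $b_L=b_++O(L^{-\beta})$ with $b_+>0$. Summing over the smaller dyadic scales, we get
$$\int_0^n(Ds(x)-b_+x)\,dx=nb_L'+O(L^{2-\beta})\qquad(L\le n\le4L).\tag{6.3}$$
In the same way $b_+\mu_n-n$ is $O(n^{1-\beta})$ if $\beta<1$, and $O(\ln n)$ if $\beta=1$. Since $b'_L=o(L)$ and $s$ is monotone, (6.3) implies $Ds_n/n\to b_+$ as $n\to+\infty$. The same argument on the negative half-line gives a constant $b_-$.

The martingale $\mathfrak m(\xi_N)$ has bounded increments. So $\mathfrak m(\xi_N)/\sqrt N$ is uniformly integrable, and its mean tends to zero. By (2.8) it converges in law to $(b_+Y^+-b_-Y^-)/\sqrt D$, where $Y$ is standard normal. Hence $b_+=b_-$. With $a=1/b_+$, (6.3) gives the bound on (ii), and we have the bound on (i) if $\beta<1$.

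Let $\beta=1$. We already know that $\Delta(L)\to0$, so (7.1) below applies; its proof does not use this section. For fixed $n$ it gives
$$\lim_{N\to\infty}\sqrt{2\pi DN}\,\big(\mathbb P_z(X_{N+\Theta}\le n)-\mathbb P_z(X_{N+\Theta}\le0)\big)=\mu_n/a.$$
Since $\varepsilon_N(z)=O(N^{-1/2})$, this limit is $n+O(1)$, uniformly in $n$. This is the bound on (i).

Finally, for every $\beta$ the bound on (iii) follows from (6.1) with $n=0$ and $N=L^2$. ∎

## 7. Local Limit Theorem and mixing

**Theorem 7.1.** *Let the walk be lazy. Let $L=\lfloor\sqrt N\rfloor$, $a=\mu_L/L$ and $|x(z_0)|\le L$, and suppose that $\Delta(L)\le1/8$. Define $E$ by*
$$\mathbb P_{z_0}(\xi_N=z)=\frac{\rho(z)}a\Big(\varphi_{DN}(x(z)-x(z_0))+E(z)\Big).$$
*Then*
$$|E(z)|\le\frac{C\Delta(L)}L\langle x(z)\rangle^2,\qquad\sum_z\frac{\rho(z)}a|E(z)|\le C\Delta(L).\tag{7.1}$$
*Without laziness, the same holds for $\xi_{N+\Theta}$.*

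*Proof.* Rescale as in Section 5.2, and write $\Delta=\Delta(L)$. Then (4.5) holds and $|a-1|\le\Delta$, so we may replace $a$ by $1$. For $z\in\mathbb L_n$, Lemmas 2.4 and 4.3 give
$$|g(z)-U^0(n)|\le C\tau^2\Delta Le^{-c|n|/L}+C\operatorname{osc}_ng.$$
By Lemma 4.2, $\operatorname{osc}_ng\le C\tau\Delta L\langle n\rangle^2$ and $\sum r_n\operatorname{osc}_ng\le CL\le C\Delta L^2$. Integrating as in (4.4), we get (7.1) for the kernel $e^{N\mathcal L}$. Lemma 5.3 transfers it to $\xi_{N+\Theta}$, and $\Theta=0$ for a lazy walk. ∎

*Proof of Theorem 3.5.* Section 5.4 shows that $\Delta(L)$ and $|\mu_L/L-\lim\mu_n/n|$ are $O(\Psi_N)$. This settles Examples 3.1 and 3.2.

In Example 3.3 use the first claim of Lemma 5.3 with $k=2$ and
$$G(v)=\int_{-1}^v(1-y^2)^{12}dy\Big/\int_{-1}^1(1-y^2)^{12}dy.$$
The polynomial $G-\frac12$ is odd. So $(\mathfrak P^NG(\mathfrak P))(z,z')=\frac12\mathfrak P^N(z,z')$ whenever $x(z')\equiv N\pmod2$. ∎

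**Corollary 7.2 (Mixing).** *Keep the assumptions of Theorem 7.1. For a bounded function $h$ on $\mathbb S$, define $H_0=0$ and $H_n-H_{n-1}=\rho_nh_n$. Then for every constant $\bar h$,*
$$|\mathbb E_{z_0}h(\xi_N)-\bar h|\le C\|h-\bar h\|_\infty\Delta(L)+C\sup_n\frac{|H_n-\bar h\mu_n|}{\mu_L\langle n\rangle^2}.$$

*Proof.* Apply the second bound in (7.1) to $h-\bar h$. Then sum by parts in the Gaussian term, using
$$\sum_n\langle n\rangle^2|\varphi_{DN}(n+1-x_0)-\varphi_{DN}(n-x_0)|\le C/L.\qquad∎$$

In particular, suppose that $\mu_n/n$, $s_n/n$ and $H_n/n$ tend to $a$, $1/(aD)$ and $\mathfrak h$ as $n\to\pm\infty$. Then $\mathbb E_{z_0}h(\xi_N)\to\mathfrak h/a$. In [DG2, Theorem 9.1] this conclusion requires averaging on all windows of length $o(N^{1/4})$ in the diffusive range.

We do not claim that the rates of this section are optimal for each environment and observable. For smooth observables of nearest-neighbour quasiperiodic walks, mixing is superpolynomial [CD].

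## Appendix A. From continuous to discrete time

**Lemma A.1.** *The operator $T_N$ of Section 5.2 satisfies $\|\mathcal L^iT_N\|\le CN^{-1-i}$ on $L^2(\rho)$, for $i=0,1,2$.*

*Proof.* Write $S$ for $S(\mathfrak P)$. All operators below commute.

We have $\mathfrak P^k=\alpha I+(1-\alpha)\mathfrak Q$, where $\alpha\in(0,1)$ is a constant and $\mathfrak Q$ is a Markov kernel preserving $\rho$. Expand $\mathfrak P^{kn}(\mathfrak Q-I)$ in powers of the contraction $\mathfrak Q$. Its norm is at most twice the largest binomial probability, which is $O(n^{-1/2})$. Since $\mathfrak P^k-I=kS\mathcal L$, we obtain $\|\mathfrak P^nS\mathcal L\|\le C(1+n)^{-1/2}$. Cubing gives
$$\|\mathfrak P^nS^3\mathcal L^3\|\le C(1+n)^{-3/2}.$$

Next, $\mathfrak P-e^{\mathcal L}=\mathcal L^2\mathcal M$ with $\|\mathcal M\|\le C$, so
$$\mathfrak P^n-e^{n\mathcal L}=\sum_{t=0}^{n-1}\mathfrak P^{n-1-t}e^{t\mathcal L}\mathcal L^2\mathcal M.\tag{A.1}$$
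Multiply by $S^3\mathcal L$ and use (4.1). This gives
$$\|\mathfrak P^nS^3\mathcal L\|\le\frac Cn+C\sum_{t<n}\min\big((n-t)^{-3/2},(1+t)^{-3}\big)\le\frac Cn,$$
where the sum is split at $t=\sqrt n$. Taking powers, we get $\|\mathfrak P^nS^{12}\mathcal L^l\|\le C(1+n)^{-l}$ for $l\le4$.

Now multiply (A.1), with $n=N$, by $\mathcal L^iG(\mathfrak P)$. Each of the $N$ terms is $O(N^{-i-2})$, by the last bound if $t\le N/2$ and by (4.1) otherwise. Finally, $G(\mathfrak P)-I$ is divisible by $\mathcal L$, so (4.1) gives $\|\mathcal L^ie^{N\mathcal L}(G(\mathfrak P)-I)\|\le CN^{-1-i}$. ∎

## References

[AP] S. W. Ahn, J. Peterson: *Quenched central limit theorem rates of convergence for one-dimensional random walks in random environments*, arXiv:1704.03020.

[ACK] S. Andres, D. A. Croydon, T. Kumagai: *Heat kernel fluctuations and quantitative homogenization for the one-dimensional Bouchaud trap model*, arXiv:2310.11115.

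[BG1] E. Bolthausen, I. Goldsheid: *Recurrence and transience of random walks in random environments on a strip*, Comm. Math. Phys. **214** (2000) 429–447.

[BG2] E. Bolthausen, I. Goldsheid: *Lingering random walks in random environment on a strip*, Comm. Math. Phys. **278** (2008) 253–288.

[CT] J. M. Combes, L. Thomas: *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. **34** (1973) 251–270.

[CD] K. Czudek, D. Dolgopyat: *The central limit theorem and rate of mixing for simple random walks on the circle*, arXiv:2404.11700.

[DG1] D. Dolgopyat, I. Goldsheid: *Central Limit Theorem for recurrent random walks on a strip with bounded potential*, Nonlinearity **31** (2018) 3381–3412.

[DG2] D. Dolgopyat, I. Goldsheid: *Constructive approach to limit theorems for recurrent diffusive random walks on a strip*, Asymptot. Anal. **122** (2021). Statements are numbered as in arXiv:2008.11072.

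[Du] N. Dungey: *On time regularity and related conditions for power-bounded operators*, Proc. London Math. Soc. **97** (2008) 97–116.

[Go] M. I. Gordin: *The central limit theorem for stationary processes*, Soviet Math. Dokl. **10** (1969) 1174–1176.

[HS] C. C. Heyde, D. J. Scott: *Invariance principles for the law of the iterated logarithm for martingales and processes with stationary increments*, Ann. Probab. **1** (1973) 428–436.

[Ma] P. Mathieu: *Carne–Varopoulos bounds for centered random walks*, Ann. Probab. **34** (2006) 987–1011.

[Mo] J.-C. Mourrat: *A quantitative central limit theorem for the random walk among random conductances*, arXiv:1105.4485.

[Sta] G. Stampacchia: *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier **15** (1965) 189–257.

[Sto] C. Stone: *Limit theorems for random walks, birth and death processes, and diffusion processes*, Illinois J. Math. **7** (1963) 638–660.
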